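\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\x}{\times}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tX}{\tilde{\X}}
\newcommand{\pX}{\pi_1(\X,x)}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\vf}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\heading}[1]{\par\vspace{0.1in}\noindent
  $\blacktriangleright$ #1\par\nopagebreak\vspace{0.1in}}
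\newcommand{\step}[1]{\par\vspace{0.1in}\noindent{\em #1}}

\begin{document}

\title[The Galois correspondence for topological stacks]
{A short proof of the Galois correspondence for topological stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence between covering stacks of a
topological stack and sets with an action of its fundamental group. The
proof uses no fibrancy condition on charts, no gluing along closed
subspaces, and no lifting criterion for maps of stacks.

The statement in Noohi's {\em Foundations of topological stacks I} needs a
correction, since it fails for the classifying stack of the $\ell$-adic
integers. Under the original hypotheses we show that the fiber functor is
fully faithful and determine its image. This proves the original statement
for exactly those stacks for which it is true. They include weak
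Deligne-Mumford stacks and stacks coming from Lie groupoids or from complex
algebraic stacks. We also recover the characterization of quotients by
discrete groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:introduction}

Orbifolds, graphs of groups and quotients by Lie group actions each have a
theory of covering spaces. Noohi \cite{No} brought these together in a single
Galois theory. Its main theorem (\cite{No}, Theorem 18.19) says that, for a
connected, locally path connected, semilocally 1-connected topological stack
$\X$ with a point $x$, the fiber functor
$$F_x\colon \Cov_{\X}\to \pX\text{-}\Set$$
is an equivalence of categories. The existence of universal covers and the
criterion for $\X$ to be a quotient by a discrete group are deduced from it.
The purpose of this paper is to give a direct proof.

\heading{What exactly is proved?}

The theorem cannot be proved as printed, because it has a counterexample.
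The classifying stack of the group of $\ell$-adic integers satisfies all the
hypotheses and has uncountable fundamental group, but its connected covers
are all finite (Example \ref{E:adic}). The hypotheses restrict the space of
objects of a groupoid $[R\rightrightarrows X]$ presenting $\X$, and the
trouble lies in the space of arrows.

We keep the hypotheses and find the correct conclusion. For a suitable
presentation, each arrow $r\in R$ closes up to a loop at $x$, and this gives
a function $c\colon R\to\pX$. Theorem \ref{T:main} says that $F_x$ is always
fully faithful, and that a $\pX$-set $A$ comes from a covering stack if and
only if $r\mapsto a\cdot c(r)$ is locally constant for each $a\in A$. So the
printed statement holds if and only if $c$ is locally constant. This is
automatic when $R$ is locally path connected.

The notion of a topological stack in \cite{No} depends on a class of local
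fibrations, and five of the classes listed there are admitted in the covering
theory. The outcome is that the printed theorem is true for local
homeomorphisms and for locally cartesian maps with Euclidean fibers. It is
false for local Serre fibrations, local Hurewicz fibrations and general
locally cartesian maps. Theorem \ref{T:main} holds for all five, and indeed
for every stack with a chart.

\heading{Why is the proof short?}

A covering stack is a compatible family of ordinary covering spaces, one for
each map $W\to\X$. A functor on the fundamental groupoid of $\X$ already
gives such a family at the level of sets, with all the compatibilities. What
remains is a question of continuity. For morphisms it is settled on $X$, and
for objects it is settled on $R$ by the single formula \eqref{E:transition}.

In \cite{No}, full faithfulness comes from a chain of seven results that ends
in a general lifting lemma (18.11, 18.12 and 18.14--18.18). The chain depends
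on the gluing theorem 16.2, and hence on the theory of local fibrations and
cofibrations. Essential surjectivity uses a sheafification and the
representability criterion 6.3. We need none of these, and we take only
definitions from \cite{No}.

\heading{What is borrowed from earlier work?}

Classifying covering spaces through the fundamental groupoid is classical
(see \cite{Br}, Chapter 10). Apart from \cite{No}, which is the only
treatment in this generality that I know, the closest works are
Haefliger's covering theory of \'etale groupoids (\cite{BH}, Chapter
III.$\mathcal{G}$) and that of Moerdijk and Mr\v{c}un for Lie groupoids
(\cite{MM}; see also \cite{Mo}, Section 5.3). There a path is a string of
arrows of $R$ and paths in $X$, taken modulo explicit relations. The function
$c$ is the cocycle that this description suggests. We only need to know that
such strings generate the fundamental groupoid. So we never subdivide a
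homotopy, and there is no Morita invariance to check.

Making paths constant near their ends, so that they can be glued along open
sets, is a standard device. It is used for sheaves by Madsen and Weiss
(\cite{MW}, Section 2.4), and for topological groupoids by Jelenc
(\cite{Je}, Section 2).

\heading{Structure of the paper}

Section \ref{S:notation} recalls the definitions, and Section
\ref{S:groupoid} constructs the fundamental groupoid. The main theorem is
proved in Subsections \ref{SS:monodromy} and \ref{SS:Galois}. Subsection
\ref{SS:inertia} treats inertia groups and quotients by discrete groups.
Section \ref{S:examples} contains the counterexample, and Section
\ref{S:algebraic} gives the application to algebraic stacks.

\section{Notation and conventions}\label{S:notation}

We follow the terminology of \cite{No}. Spaces are compactly generated, a
property inherited by open subspaces and covering spaces. Stacks are taken
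with respect to open coverings, and $I=[0,1]$. A {\bf point} of $\X$ is a map
$*\to\X$. A 2-isomorphism of points is called an {\bf identification} and is
written $y\rsa z$. The self-identifications of $z$ form the {\bf inertia
group} $I_z$. Paths and 2-isomorphisms are composed from left to right, and
fundamental groups act on the right.

A {\bf chart} is a representable epimorphism $p\colon X\to\X$ from a space.
A stack with a chart is {\bf pretopological}. The space $R=X\x_{\X}X$ has
projections $s,t\colon R\to X$, and its points are identifications
$r\colon p(s(r))\rsa p(t(r))$. A {\bf lift} of a map $f\colon W\to\X$ is a map
$g\colon W\to X$ together with a 2-isomorphism $\vf\colon f\Ra pg$. Lifts
exist locally on $W$. Two lifts $(g,\vf)$ and $(g',\vf')$ {\bf differ by} the
continuous map $r\colon W\to R$ given by
$$sr=g,\qquad tr=g',\qquad r(w)=\vf(w)^{-1}\cdot\vf'(w).$$

A pretopological stack is {\bf topological} if some chart belongs to a fixed
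class $\mathbf{LF}$ of maps (\cite{No}, Section 13). All we use about
$\mathbf{LF}$ is that it is stable under base change. A map is {\bf locally
cartesian} if near each point of the source it is a projection $F\x V\to V$,
with $V$ open in the target. It has {\bf Euclidean fibers} if each $F$ can be
taken to be some $\mathbb{R}^n$. Local homeomorphisms are the case $n=0$.

A pretopological stack is {\bf connected} if it has no nonempty proper
open-closed substack. It is {\bf locally path connected}, or {\bf semilocally
1-connected}, if it has a chart $X$ with that property. The two charts need
not be the same. A {\bf covering stack} of $\X$ is a representable map
$\Y\to\X$ whose base extension to every space is a covering map, possibly
with empty fibers. Covering stacks, with maps over $\X$ taken up to
2-isomorphism, form the category $\Cov_{\X}$.

We use three facts of general topology. Covering spaces of $I$ and $I^2$ are
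trivial. A map with local sections is a quotient map. A quotient of a locally
path connected space is locally path connected.

\section{The fundamental groupoid}\label{S:groupoid}

\begin{defn}
A {\bf path} from $y$ to $z$ in a stack $\X$ is a map $\gamma\colon I\to\X$
with identifications $y\rsa\gamma(0)$ and $\gamma(1)\rsa z$. A {\bf homotopy}
is a map $I^2\to\X$ with 2-isomorphisms between its restrictions to
$\{0\}\x I$, $\{1\}\x I$ and the constant maps $y$, $z$. We write $\Pi(y,z)$
for the set of classes of paths, where we equate isomorphic paths and the two
ends $I\x\{0\}$, $I\x\{1\}$ of any homotopy.
\end{defn}

An identification $\vf\colon y\rsa z$ has a class $[\vf]\in\Pi(y,z)$, that
of the constant path at $y$ with end identifications $\id$ and $\vf$. For
$\vf\in I_z$ this class is denoted by $\omega_z(\vf)$.

\begin{lem}\label{L:groupoid}
Let $\X$ be a stack.
\begin{itemize}
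\item[$\mathbf{i.}$] The sets $\Pi(y,z)$ are the arrows of a groupoid
$\Pi\X$, and $[\vf\cdot\psi]=[\vf]\cdot[\psi]$.

\item[$\mathbf{ii.}$] A map $f\colon W\to\X$ induces a functor
$f_*\colon\Pi W\to\Pi\X$. A 2-isomorphism $\vf\colon f\Ra g$ induces a
natural isomorphism $w\mapsto[\vf(w)]$ from $f_*$ to $g_*$.

\item[$\mathbf{iii.}$] $\Pi(x,x)$ is the group
$\pX=[(S^1,\bullet),(\X,x)]$.

\item[$\mathbf{iv.}$] If $p\colon X\to\X$ is a chart, then every arrow of
$\Pi\X$ is a product of arrows of the forms $[\vf]$ and $p_*\al$, where $\al$
is a path in $X$.

\item[$\mathbf{v.}$] If $\X$ is connected and locally path connected, then
$\Pi\X$ is connected.
\end{itemize}
\end{lem}

\begin{proof}[Proof of parts $(\mathbf{i})$ and $(\mathbf{ii})$]
Fix a map $\rho\colon\mathbb{R}\to I$ equal to $0$ on $(-\infty,\frac13]$ and
to $1$ on $[\frac23,\infty)$. Let $\gamma_k$ be a path from $y_{k-1}$ to
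$y_k$, for $1\le k\le n$. Consider the maps
$$(k-\tfrac43,\,k+\tfrac13)\to\X,\qquad u\mapsto\gamma_k(\rho(u-k+1)).$$
Only consecutive intervals meet, and on $(k-\frac13,k+\frac13)$ both maps are
identified with the constant map $y_k$. By the stack axiom they glue to give
a map $\langle\gamma_1,\dots,\gamma_n\rangle\colon[0,n]\to\X$. Homotopies
glue in the same way. So $\langle\gamma_1,\gamma_2\rangle$, rescaled to $I$,
defines a product of classes.

If $h\colon J\to\X$ is a map from an interval, the class of $h\sigma$ depends
only on the end points of $\sigma\colon I\to J$, by the linear homotopy. Now
use the uniqueness of gluing. The two bracketings of a triple product are
isomorphic to paths $\langle\gamma_1,\gamma_2,\gamma_3\rangle\sigma$, with
$\sigma$ running from $0$ to $3$. The product of $\gamma$ and its reverse is
isomorphic to $\gamma\sigma$, with $\sigma$ a loop. The product of $\gamma$
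and $[\vf]$, in either order, is a reparametrization of $\gamma$ with one end
identification changed by $\vf$. This proves $(\mathbf{i})$.

For paths $\al,\beta$ in $W$ we have
$\langle f\al,f\beta\rangle\cong f\langle\al,\beta\rangle$, so $f_*$ is a
functor. Restricting $\vf$ along $\al$ gives an isomorphism of paths, which
shows that
$$f_*\al\cdot[\vf(\al(1))]=[\vf(\al(0))]\cdot g_*\al.$$

\step{Proof of part $(\mathbf{iii})$.}
A pointed map $S^1\to\X$ pulls back to a loop along $I\to I/\partial I=S^1$.
Conversely, for a loop $\gamma$, the map $\gamma\rho$ on $(0,1)$ and the
constant map $x$ on a small open arc around $\bullet$ glue to a pointed map
$S^1\to\X$. Both constructions apply to homotopies. Their composites are
precomposition with $\rho|_I$ and with the induced self-map of $S^1$, so
they are inverse on classes. The product in \cite{No} is obtained by
composing a map $S^1\vee S^1\to\X$ with the pinch map. It agrees with ours by
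$(\mathbf{ii})$, applied to $W=S^1\vee S^1$.

\step{Proof of part $(\mathbf{iv})$.}
Given a path $\gamma$, subdivide $I$ so that $\gamma$ has a lift on each
piece. Apply $(\mathbf{ii})$ to the map $\gamma$ and to the 2-isomorphisms
of these lifts.

\step{Proof of part $(\mathbf{v})$.}
Fix a point $x$. For $f\colon W\to\X$, let $W_f$ be the set of $w\in W$ with
$\Pi(x,f(w))\neq\emptyset$. If $f$ is a locally path connected chart, then
$W_f$ is a union of path components, so it is open and closed. In general
$W_f$ is locally the preimage of this set under a lift, so it is again open
and closed. The maps $f$ with $W_f=W$ therefore form an open-closed substack.
It contains $x$, so it is $\X$.
\end{proof}

\section{Covering theory}\label{S:covering}

In this section $(\X,x)$ is a pointed pretopological stack that is connected,
locally path connected and semilocally 1-connected. We put $\pi=\pX$.

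\subsection{Covering stacks and their monodromy}\label{SS:monodromy}

We begin by unwinding the definition. A covering stack $\Y$ gives a covering
space $\Y_f=W\x_{\X}\Y$ of $W$ for every $f\colon W\to\X$. It also gives an
isomorphism $\Y_{f'}\cong h^*\Y_f$ for every $h\colon W'\to W$ and every
2-isomorphism $f'\Ra fh$, compatibly with composition. Call such data a
{\bf family} of covering spaces.

Conversely, given a family $\{E_f\}$, let $\Y(W)$ consist of the pairs
$(f,\sigma)$, with $f\in\X(W)$ and $\sigma$ a continuous section of $E_f$.
The arrows are the arrows of $\X$ that respect the sections. This is a stack,
because both $f$ and $\sigma$ glue over open coverings, and $W\x_{\X}\Y$ is
represented by $E_f$. The two constructions are inverse, by the definition of
the 2-fiber product, and morphisms in $\Cov_{\X}$ correspond to compatible
families of continuous maps $\Y_f\to\Z_f$ over $W$. A chart $p$ of $\X$ pulls
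back to a chart $\Y_p\to\Y$. So $\Y$ is pretopological, and it is topological
if $\X$ is.

A {\bf local system} is a functor $M\colon\Pi\X\to\Set$. We write
$m\cdot\gamma$ for the image of $m\in M(y)$ under $\gamma\in\Pi(y,z)$. A
covering stack has a {\bf monodromy} local system $M_{\Y}$, with
$M_{\Y}(z)=\Y_z$. A path $\gamma$ acts by following the sheets of the trivial
covering $\Y_\gamma\to I$. This respects homotopies and products, because
coverings of $I^2$ and of $[0,2]$ are trivial. By construction, $[\vf]$ acts
by the bijection that the family attaches to $\vf$, and $f_*\al$ acts by path
lifting in $\Y_f$. The {\bf fiber functor} is $F_x(\Y)=M_{\Y}(x)$, with its
action of $\pi$.

Our only test for continuity is the following classical one.

\begin{lem}\label{L:continuous}
Let $E$ and $E'$ be covering spaces of a locally path connected space $W$.
A map of sets $E\to E'$ over $W$ that commutes with path lifting is
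continuous.
\end{lem}

\begin{proof}
Over a path connected open set $U$ on which both coverings are trivial, the
map is the product of $\id_U$ and a map of discrete sets.
\end{proof}

\subsection{The Galois correspondence}\label{SS:Galois}

\begin{defn}
A chart $p\colon X\to\X$ is {\bf simple} if $X$ is locally path connected and
$p_*$ sends every loop in $X$ to an identity arrow.
\end{defn}

\begin{lem}\label{L:simple}
Every locally path connected chart $p_1\colon X_1\to\X$ has an open covering
$\{U_i\}$ such that $\coprod U_i\to\X$ is simple.
\end{lem}

\begin{proof}
Let $X_2\to\X$ be a semilocally 1-connected chart. Near a given $u\in X_1$,
choose a lift $g$ of $p_1$ to $X_2$. Choose a path connected open $U\ni u$ so
small that $\pi_1(U,u)\to\pi_1(X_2,g(u))$ is trivial. By Lemma
\ref{L:groupoid}.$\mathbf{ii}$, all loops in $U$ become trivial in $\X$.
\end{proof}

Fix a simple chart $p\colon X\to\X$ and set $R=X\x_{\X}X$. Choose arrows
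$\lambda_u\in\Pi(x,p(u))$, for $u\in X$, such that
\begin{equation}\label{E:parallel}
\lambda_{\al(1)}=\lambda_{\al(0)}\cdot p_*\al
\qquad\text{for every path $\al$ in $X$.}
\end{equation}
To do so, pick $\lambda_u$ at one point of each path component (Lemma
\ref{L:groupoid}.$\mathbf{v}$) and extend by \eqref{E:parallel}. There is no
ambiguity, since $p$ is simple. Now define
$$c\colon R\to\pi,\qquad
  c(r)=\lambda_{s(r)}\cdot[r]\cdot\lambda_{t(r)}^{-1}.$$

\begin{defn}
A $\pi$-set $A$ is {\bf continuous} if, for every $a\in A$, the function
$r\mapsto a\cdot c(r)$ is locally constant on $R$.
\end{defn}

Here is the main theorem. Its first two parts show in particular that neither
the continuity of $A$ nor the local constancy of $c$ depends on our choices.

\begin{thm}\label{T:main}
Let $(\X,x)$ be a pointed, connected, locally path connected, semilocally
1-connected pretopological stack.
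\begin{itemize}
\item[$\mathbf{i.}$] The functor $F_x\colon\Cov_{\X}\to\pi\text{-}\Set$ is
fully faithful, and its essential image consists of the continuous
$\pi$-sets.

\item[$\mathbf{ii.}$] $F_x$ is an equivalence if and only if $c$ is locally
constant.

\item[$\mathbf{iii.}$] $F_x$ is an equivalence if $\X$ has a chart $X_1$ such
that $X_1\x_{\X}X_1$ is locally path connected. Every chart that is a local
homeomorphism, or is locally cartesian with Euclidean fibers, has this
property.
\end{itemize}
\end{thm}

\begin{proof}
Since $\Pi\X$ is a connected groupoid, $M\mapsto M(x)$ is an equivalence from
local systems to $\pi$-sets. So for $(\mathbf{i})$ we may work with the
functor $\Y\mapsto M_{\Y}$.

\step{Proof of full faithfulness.}
A natural transformation $M_{\Y}\to M_{\Z}$ determines, fiber by fiber, maps
of sets $\theta_f\colon\Y_f\to\Z_f$. Naturality with respect to the arrows
$[\vf]$ makes them a compatible family. Naturality with respect to the arrows
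$p_*\al$ makes $\theta_p$ continuous, by Lemma \ref{L:continuous}. Every
$\theta_f$ is locally a base extension of $\theta_p$, so it is continuous
too. Hence the transformation comes from a unique morphism $\Y\to\Z$.

\step{Determination of the essential image.}
Let $M$ be a local system and put $A=M(x)$. For $f\colon W\to\X$, consider
the set
$$M_f=\coprod_{w\in W}M(f(w))$$
over $W$. These sets are compatible with base extension, and with
2-isomorphisms through the action of the arrows $[\vf]$. A lift $(g,\vf)$ of
$f$ gives a bijection
$$\tau_{g,\vf}\colon W\x A\to M_f,\qquad
  (w,a)\mapsto a\cdot\lambda_{g(w)}\cdot[\vf(w)]^{-1}\in M(f(w)).$$
If two lifts $(g,\vf)$ and $(g',\vf')$ differ by $r\colon W\to R$, then
\begin{equation}\label{E:transition}
\tau_{g',\vf'}^{-1}\big(\tau_{g,\vf}(w,a)\big)=\big(w,\ a\cdot c(r(w))\big).
\end{equation}
Write $\tau\colon X\x A\to M_p$ for the bijection given by the identity lift
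of $p$. Every $\tau_{g,\vf}$ is a base extension of $\tau$. By
\eqref{E:parallel}, for every path $\al$ in $X$ we have
\begin{equation}\label{E:flat}
\tau(\al(0),a)\cdot p_*\al=\tau(\al(1),a).
\end{equation}

Suppose $A$ is continuous. Then the maps \eqref{E:transition} are continuous,
and so are their inverses, which have the same form. So the local lifts of
$f$ make $M_f$ a covering space of $W$, with the $\tau_{g,\vf}$ as local
trivializations. Base extensions and 2-isomorphisms carry these
trivializations to trivializations of the same kind. Hence $\{M_f\}$ is a
family, and it defines a covering stack $\Y$. The functors $M_{\Y}$ and $M$
agree on objects and on the arrows $[\vf]$ by construction. They agree on the
arrows $p_*\al$ by \eqref{E:flat}. By Lemma \ref{L:groupoid}.$\mathbf{iv}$,
they are equal.

Conversely, suppose $M=M_{\Y}$, so that $M_f$ is the underlying set of
$\Y_f$. By \eqref{E:flat} and Lemma \ref{L:continuous}, $\tau$ is a
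homeomorphism. Hence so is every $\tau_{g,\vf}$. The map $ps\colon R\to\X$
has the two lifts $s$ and $t$, which differ by $\id_R$. For these lifts,
\eqref{E:transition} shows that $(r,a)\mapsto a\cdot c(r)$ is continuous.
This completes the proof of $(\mathbf{i})$.

\step{Proof of part $(\mathbf{ii})$.}
If $c$ is locally constant, every $\pi$-set is continuous. For the converse,
take $A=\pi$ and $a=1$.

\step{Proof of part $(\mathbf{iii})$.}
The space $X_1$ is a retract of $R_1=X_1\x_{\X}X_1$, so it is locally path
connected. Take the simple chart that Lemma \ref{L:simple} makes from $X_1$.
Then $R$ is a disjoint union of open subsets of $R_1$, so its path components
are open. Let $\beta$ be a path in $R$ from $r$ to $r'$. Lemma
\ref{L:groupoid}.$\mathbf{ii}$, applied to the tautological 2-isomorphism
$ps\Ra pt$, gives
$$p_*(s\beta)\cdot[r']=[r]\cdot p_*(t\beta).$$
Together with \eqref{E:parallel}, this says that $c(r')=c(r)$. So $c$ is
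locally constant.

Finally, let $X_1\to\X$ be a chart that is locally cartesian with Euclidean
fibers, and let $X$ be a locally path connected chart. The space
$X_1\x_{\X}X$ is locally of the form $\mathbb{R}^n\x V$, with $V$ open in
$X$, so it is locally path connected. Its projection to $X_1$ has local
sections, so $X_1$ is locally path connected. We may therefore take $X=X_1$,
which gives the claim.
\end{proof}

\begin{rem}
Subsets, quotients, finite products and disjoint unions of continuous
$\pi$-sets are continuous. So the stabilizers of their points are the open
subgroups of a group topology on $\pi$, and continuity in our sense is
continuity for this topology. Topologies on $\pi$ defined by covering stacks
appear in \cite{No2}, Section 3.3. Theorem \ref{T:main} computes this one
from a presentation of $\X$.
\end{rem}

\subsection{Inertia groups and quotients by discrete groups}
\label{SS:inertia}

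A point of a covering stack $\Y$ is a pair $(z,m)$, with $z$ a point of $\X$
and $m\in\Y_z$.

\begin{prop}\label{P:inertia}
The arrows of $\Pi\Y$ from $(z,m)$ to $(z',m')$ correspond bijectively to the
$\gamma\in\Pi(z,z')$ with $m\cdot\gamma=m'$. For $y=(z,m)$, the group
$\pi_1(\Y,y)$ is the stabilizer of $m$ in $\pi_1(\X,z)$, and
$$I_y=\omega_z^{-1}\big(\pi_1(\Y,y)\big).$$
\end{prop}

\begin{proof}
A map from $I$ or $I^2$ to $\Y$ is a map to $\X$ together with a section of a
trivial covering. Such a section is determined by its value at the origin,
and this value is arbitrary. This gives the statements about $\Pi\Y$ and
$\pi_1(\Y,y)$. An automorphism of $(z,m)$ is an element $\vf\in I_z$ with
$m\cdot[\vf]=m$, which gives the last one.
\end{proof}

\begin{cor}\label{C:universal}
Isomorphism classes of pointed connected covering stacks of $(\X,x)$
correspond bijectively to the subgroups $H\subseteq\pi$ for which
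$H\backslash\pi$ is continuous. There is a universal (that is, connected and
simply connected) covering stack $\tX$ if and only if $c$ is locally constant.
In that case every subgroup occurs, and $M_{\tX}\cong\Pi(x,-)$.
\end{cor}

\begin{proof}
A covering stack $\Y$ has the locally path connected chart $\Y_p$. By Lemma
\ref{L:groupoid}.$\mathbf{v}$ and Proposition \ref{P:inertia}, it is
connected exactly when $F_x(\Y)$ is transitive, and its fundamental group is
then a stabilizer. Now apply Theorem \ref{T:main}.
\end{proof}

A {\bf quasitopological space} is a pretopological stack equivalent to a
sheaf of sets. For this it is enough that all inertia groups of points be
trivial. Indeed, an automorphism of a map from $W$ is locally a continuous
map from $W$ to the space of arrows of a chart, so it is determined by its
values at points.

In a {\bf Deligne-Mumford} topological stack (\cite{No}, Definition 14.3),
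each point $z$ has an open neighborhood $[V/I_z]$. Here the discrete group
$I_z$ fixes the point $v\in V$ above $z$, and the invariant open sets form a
basis at $v$.

\begin{thm}[cf.\ \cite{No}, Theorem 18.24]\label{T:uniformization}
Let $\tX$ be a universal covering stack of $\X$. The following are
equivalent:
\begin{itemize}
\item[$\mathbf{i.}$] $\omega_z\colon I_z\to\pi_1(\X,z)$ is injective for all
points $z$;
\item[$\mathbf{ii.}$] $\tX$ is a quasitopological space;
\item[$\mathbf{iii.}$] $\X\cong[Y/G]$ for a discrete group $G$ acting on a
quasitopological space $Y$.
\end{itemize}
If $\X$ is Deligne-Mumford, then $\tX$ exists, and ``quasitopological'' may
be replaced by ``topological''.
\end{thm}

\begin{proof}
By Proposition \ref{P:inertia}, the inertia group of a point of $\tX$ above
$z$ is $\ker\omega_z$. So $(\mathbf{i})$ implies $(\mathbf{ii})$. Left
multiplication on $\Pi(x,-)$ gives an action of $\pi$ on $\tX$ over $\X$ that
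is free and transitive on each fiber. So $\tX\to\X$ is a $\pi$-torsor, and
$\X\cong[\tX/\pi]$. Thus $(\mathbf{ii})$ implies $(\mathbf{iii})$. Given
$(\mathbf{iii})$, the map $Y\to\X$ is a covering stack with a point $y$ above
each $z$, and $\ker\omega_z\subseteq I_y=1$. This is $(\mathbf{i})$.

Now let $\X$ be Deligne-Mumford. By definition it has a chart that is a local
homeomorphism, so $\tX$ exists. Assume $(\mathbf{i})$, and take a
neighborhood $[V/I_z]$ as above. The map $V\x_{\X}X\to X$ is a local
homeomorphism and $V\x_{\X}X\to V$ has local sections, so $V$ is locally path
connected. Replace $V$ by the path component of $v$ in a small invariant open
set. The pull-back of $\tX$ to $V$ is then $V\x\Pi(x,z)$. Since $V$ is
connected, $I_z$ permutes the sheets as it does above $v$, that is, through
$\omega_z$. So it permutes them freely, and the part of $\tX$ above $[V/I_z]$
is a disjoint union of copies of $V$. Thus the sheaf $\tX$ is covered by open
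subsheaves that are spaces, and it is the space obtained by gluing them.
\end{proof}

\section{Examples}\label{S:examples}

\begin{ex}
Weak Deligne-Mumford stacks, such as orbifolds and graphs of groups, have a
chart that is a local homeomorphism. Quotient stacks of Lie groupoids, and of
Lie groups acting on arbitrary spaces, have a chart that is locally cartesian
with Euclidean fibers. For all of these, Theorem \ref{T:main}.$\mathbf{iii}$
gives Theorem 18.19 of \cite{No} exactly as it is stated there.
\end{ex}

\begin{ex}\label{E:adic}
Let $G$ be the compact group of $\ell$-adic integers, and let $\X=\B G$ be
the stack of $G$-torsors. The base extensions of the chart $x\colon *\to\B G$
are $G$-torsors, so they are locally projections $G\x V\to V$. Hence $\B G$
is topological when $\mathbf{LF}$ is the class of locally cartesian maps, of
local Hurewicz fibrations, or of local Serre fibrations. Since the chart is a
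point, $\B G$ is connected, locally path connected and semilocally
1-connected.

The chart is simple and $R=G$. With $\lambda=1$, the function $c$ is the
homomorphism $\omega_x\colon G\to\pi$. It is surjective by Lemma
\ref{L:groupoid}.$\mathbf{iv}$. To see that it is injective, assign to each
torsor $T\to W$ the covering space $T/\ell^nG\to W$. This is a family, and
$c(g)$ acts on its fiber $G/\ell^nG$ as translation by $g$. So
$\ker c\subseteq\bigcap_n\ell^nG=0$. Thus $\pi\cong G$ as an abstract group,
in agreement with \cite{No}, Section 19.2.

The continuous $\pi$-sets are now the discrete $G$-sets with open
stabilizers, and all their orbits are finite. So the $\pi$-set $\pi$ is not
the fiber of a covering stack, and $\B G$ has no simply connected cover. This
contradicts Theorem 18.19 and Corollary 18.20 of \cite{No}.
\end{ex}

\begin{rem}
The step that fails in \cite{No} is the definition of the presheaf
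$\mathcal{F}$ in the proof of Theorem 18.19. Its value on a map $V\to\X$ is
defined by factoring that map through a connected, locally path connected
space whose loops die in $\X$. It is left as an exercise that two
factorizations give canonically bijective sets. In Example \ref{E:adic}, the
map $G\to *\to\B G$ has two such factorizations, given by the identity and by
the tautological 2-isomorphism. At $g\in G$ they are compared by $c(g)$,
which is not constant on any nonempty open set.
\end{rem}

\section{Algebraic stacks}\label{S:algebraic}

Let $\X=[X/R]$ be an algebraic stack locally of finite type over
$\mathbb{C}$, presented by a smooth groupoid, and let
$\X^{top}=[X^{top}/R^{top}]$. We check that the correction does not affect
Theorem 20.4 and Corollary 20.5 of \cite{No}. The descent argument below is
standard, and a much more general comparison is proved in \cite{Ca}.

We use the classical Riemann Existence Theorem (\cite{SGA1}, Expos\'e XII,
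Th\'eor\`eme 5.1). It says that, for a scheme $S$ locally of finite type over
$\mathbb{C}$, the functor $E\mapsto E^{top}$ is an equivalence from finite
\'etale covers of $S$ to finite covering spaces of $S^{top}$.

\begin{cor}
The functor $\Y\mapsto\Y^{top}$ is an equivalence from representable finite
\'etale covers of $\X$ to finite covering stacks of $\X^{top}$. If $\X$ is
connected, then $\pi_1^{alg}(\X,x)$ is the profinite completion of
$\pi_1(\X^{top},x)$.
\end{cor}

\begin{proof}
By descent, a finite \'etale cover of $\X$ is a finite \'etale cover $E$ of
$X$ with an isomorphism $s^*E\cong t^*E$ over $R$ that satisfies the cocycle
condition over $R\x_XR$. Finite covering stacks of $\X^{top}$ have the same
description. If $X$ and $R$ are schemes, the classical theorem for $X$, $R$
and $R\x_XR$ identifies the two categories. This proves the first statement
for algebraic spaces, and repeating the argument proves it for stacks.

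Open-closed substacks are the subobjects of the final object in these
categories, so $\X^{top}$ is connected if $\X$ is. The complex analytic
spaces $X^{top}$ and $R^{top}$ are locally contractible. By Theorem
\ref{T:main}.$\mathbf{iii}$, the fiber functor identifies both categories
with the category of finite $\pi_1(\X^{top},x)$-sets. The automorphism group
of the fiber functor, which is $\pi_1^{alg}(\X,x)$ by definition, is
therefore the profinite completion.
\end{proof}

\end{document}
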